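\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\bJ}{\mathbf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
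\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the pullback formula for Saito--Kurokawa lifts with nebentypus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Pal and de Vera-Piquero for the central value of $L(f\otimes\Ad(g),s)$ in terms of the pullback of a Saito--Kurokawa lift. Like theirs, it starts from Qiu's factorization of an $\SL_2$-period. The passage to classical terms becomes an identity of Hecke operators. One unfolding gives the local periods at all primes where the nebentypus is unramified, including $2$, and the remaining ones reduce to counting the solutions of $y^2=y'^2$ in $\F_p$. We also correct a power of the conductor in the constant.
\end{abstract}

\maketitle

\section{Introduction}

Ichino \cite{Ichino} discovered that the restriction of a Saito--Kurokawa lift to $\HH\times\HH$ computes central values of $L$-series of degree $6$. Pal and de Vera-Piquero \cite{PV} extended his formula to odd square-free level and non-trivial nebentypus. The purpose of this note is to prove their theorem in a few pages.

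Let $k\geq1$ be odd, and let $f\in S_{2k}^{new}(\Gamma_0(N))$ and $g\in S_{k+1}^{new}(\Gamma_0(N),\chi)$ be normalized newforms. Write $M$ for the conductor of $\chi=\prod_{p\mid M}\chi_{(p)}$, and $\varepsilon_p$ for the Atkin--Lehner sign of $f$ at $p\mid N$. The hypotheses are those of \cite{PV}:
\begin{gather}
N\text{ is odd and square-free,}\tag{SF}\label{SF}\\
\chi_{(p)}(-1)=-1\text{ for every }p\mid M,\tag{H1}\label{H1}\\
\varepsilon_p=-1\text{ for every }p\mid M.\tag{H2}\label{H2}
\end{gather}
With $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, put
\[
\Lambda(f\otimes\Ad(g),s)=\Gamma_\C(s)\Gamma_\C(s+k)\Gamma_\C(s-k+1)L(f\otimes\Ad(g),s).
\]
By \cite[Theorem 10.1]{BM}, Kohnen's space $S^+_{k+1/2}(4NM,\chi)$ contains a non-zero form $h=\sum c(n)e(nz)$, unique up to scalars, with $h|T_{p^2}=\chi(p)a_f(p)h$ for all $p\nmid2N$. Its Saito--Kurokawa lift is the Siegel cusp form
\begin{equation}\label{SK}
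F\smat{z}{w}{w}{z'}=\sum_{\substack{n,m\geq1\\ r^2<4nm}}\Bigg(\sum_{\substack{a\mid(n,r,m)\\(a,N)=1}}\chi(a)a^k\,c\Big(\frac{4nm-r^2}{a^2}\Big)\Bigg)e(nz+rw+mz').
\end{equation}
Let $U_M$ be the operator $\sum b(n)e(nz)\mapsto\sum b(Mn)e(nz)$, and let $\nu(M)$ be the number of primes dividing $M$.

\begin{theorem}\label{main}
Assume \eqref{SF}, \eqref{H1} and \eqref{H2}. With Petersson products normalized as in \S\ref{notation},
\[
\Lambda(f\otimes\Ad(g),k)=2^{k+1-\nu(M)}\,C(N,M)\,\frac{\langle f,f\rangle}{\langle h,h\rangle}\,
\frac{|\langle(\mathrm{id}\otimes U_M)F_{|\HH\times\HH},g\times g\rangle|^2}{\langle g,g\rangle^2},
\]
where
\[
C(N,M)=M^{-1-k}N^{-1}\prod_{p\mid N}(p+1)^2\prod_{p\mid M}(p+1).
\]
\end{theorem}

\begin{rem}\label{constant}
The arXiv text of \cite{PV}, to which our section references point, has $|\chi(2)|^{-2}M^{3-k}$ in place of $M^{-1-k}$. Here $|\chi(2)|=1$, and the pairing on $\HH\times\HH$ is not defined explicitly there. The printed constant is right if $M=1$, or if that pairing is taken to be $M^{-2}$ times ours. For the usual product pairing the exponent is $-1-k$. Remark \ref{source} locates the difference. It is a rational factor, so it does not affect the application to Deligne's conjecture in \cite{PV}.
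\end{rem}

For trivial $\chi$, Chen \cite{Chen} obtained the formula by extending Ichino's seesaw argument; see \cite{PV2,AD} for further developments in that case. For non-trivial $\chi$, the only earlier proof known to us is that of \cite{PV}. It applies Qiu's formula \cite{Qiu}, converts Qiu's period into a pullback by means of two explicit theta lifts, and evaluates the ramified local periods double coset by double coset. The period at $2$ is taken from Xue \cite{Xue1}.

We keep the two published inputs on which that proof rests: Qiu's formula (Theorem \ref{Qiu}) and the description of $h$ due to Waldspurger and Baruch--Mao (Theorem \ref{BM}). We do not reprove them. We use no result proved in \cite{PV}, and we replace the remainder of the argument as follows.
\begin{itemize}
\item[i)] The pullback is a generating series of Hecke translates of one elliptic cusp form. So Qiu's period can be read off from \eqref{SK}, with no theta lift to $\mathrm{GSO}_4$ or $\mathrm{PGSp}_2$.
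\item[ii)] At every $p\nmid M$, the local period is a product of two values of the series $\sum\lambda(p^{2n})X^n$, where $\lambda$ denotes the normalized Hecke eigenvalues of $g$. One computation covers the good odd primes, the prime $2$ and the Steinberg primes.
\item[iii)] At $p\mid M$, two orthogonality relations confine the local integral to $p$ cosets of a compact group, where it is a character sum.
\end{itemize}

Several ideas come from earlier work. Xue \cite{Xue1,Xue2} approached these central values through Jacobi forms, and our archimedean computation is in substance his. For trivial $\chi$, Anamby and Das \cite{AD} compare the pullbacks of a Saito--Kurokawa lift and of its Jacobi form. The factorization in ii) is a variant of a lemma of Michel and Venkatesh \cite[Lemma 3.4.2]{MV}, which Nelson \cite[\S2.14]{Nelson} carried over to metaplectic principal series; Hsieh \cite{Hsieh} uses such factorizations for ramified triple products. The choice of $g(Mz)$ as test vector, and the values of the local periods at $p\mid N$, are due to \cite{PV}.

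\subsection{Outline of the paper}
Section \ref{sec:mf} treats the pullback, and Section \ref{sec:af} describes the test vectors. Theorem \ref{main} is proved in Section \ref{sec:main}, using the local periods computed in Sections \ref{sec:notM}--\ref{sec:inf}.

\subsection{Notation and measures}\label{notation}
We write $e(z)=e^{2\pi iz}$. For cusp forms of integral or half-integral weight $\ell$,
\[
\langle g_1,g_2\rangle=\frac1{[\SL_2(\Z):\Gamma]}\int_{\Gamma\backslash\HH}g_1(z)\overline{g_2(z)}\,y^{\ell-2}dx\,dy,
\]
where $\Gamma\ni-1$ is any sufficiently small congruence subgroup. The slash operators of $\GL_2^+(\Q)$, normalized so that positive scalars act trivially, preserve this product. On $\HH\times\HH$ we use $\langle g_1\times g_2,g_3\times g_4\rangle=\langle g_1,g_3\rangle\langle g_2,g_4\rangle$.

Put $u(b)=\smat1b01$ and $t(a)=\diag(a,a^{-1})$. When a prime $p$ is fixed, $K=\SL_2(\Z_p)$, and $K_0(n)\subset K$ is the subgroup with lower left entry in $n\Z_p$. The groups $\Z_p$, $\Z_p^\times$ and $K$ have volume $1$. On $\SL_2(\R)$ we take $6/\pi$ times the product of hyperbolic measure and the probability measure on $\SO(2)$. Then $\SL_2(\Z)\backslash\SL_2(\R)$ has volume $1$, so the product of the local measures is the Tamagawa measure.

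Inner products of automorphic forms refer to the probability measures on $[\SL_2]$ and $[\PGL_2]$. Adelization, denoted by boldface, therefore multiplies Petersson products by $3/\pi$. A non-zero vector $\xi$ in a unitary representation has normalized matrix coefficient $\Phi_\xi(x)=\langle x\xi,\xi\rangle/\langle\xi,\xi\rangle$.

Automorphic $L$-functions include their archimedean factors. In particular $\zeta_\infty(2)=\pi^{-1}$ and $\zeta_\Q(2)=\prod_v\zeta_v(2)=\pi/6$. Finally, $\psi$ is the character of $\A/\Q$ with $\psi_\infty(y)=e(y)$.

\section{Modular forms}\label{sec:mf}

Since $k$ is odd, $c(n)=0$ unless $n\equiv0,-1\pmod4$. For $j=0,1$ put
\begin{equation}\label{hj}
h_j(z)=\sum_{n\equiv-j\ (4)}c(n)e(nz/4)=\frac12\Big(h\Big(\frac z4\Big)+(-1)^jh\Big(\frac{z+2}4\Big)\Big).
\end{equation}
Then $h(z)=h_0(4z)+h_1(4z)$. The two summands are orthogonal, because $z\mapsto z+\frac12$ acts on them with opposite signs. Hence
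\begin{equation}\label{normh}
\langle h_0,h_0\rangle+\langle h_1,h_1\rangle=2^{2k+1}\langle h,h\rangle.
\end{equation}
The Eichler--Zagier correspondence \cite{EZ,Ibu}, which is the first step in the construction of $F$, attaches to $h$ the Jacobi cusp form
\[
J(z,w)=\sum_{n,r}c(4n-r^2)e(nz+rw)=\sum_{j=0,1}h_j(z)\sum_{y\in j/2+\Z}e(y^2z+2yw)
\]
of weight $k+1$, index $1$, level $\Gamma_0(NM)$ and character $\chi$. Define two elements of $S_{k+1}(\Gamma_0(NM),\chi)$ by
\[
\varphi(z)=J(z,0),\qquad g_M(z)=M^{(k+1)/2}g(Mz).
\]

\begin{lemma}\label{pullback}
We have $\langle(\mathrm{id}\otimes U_M)F_{|\HH\times\HH},g\times g\rangle=M^{(k+1)/2}\langle\varphi,g_M\rangle\langle g,g\rangle$.
\end{lemma}

\begin{proof}
Write $\varphi=\sum b(n)e(nz)$, so that $b(n)=\sum_rc(4n-r^2)$. By \eqref{SK}, the coefficient of $e(nz+mz')$ in $(\mathrm{id}\otimes U_M)F_{|\HH\times\HH}$ is
\[
\sum_{a\mid(n,m),\ (a,N)=1}\chi(a)a^k\,b(Mnm/a^2).
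\]
For $p\mid M$ we have $p^2\mid NM$, and $\chi$ is defined modulo $N$. So $U_M\varphi\in S_{k+1}(\Gamma_0(N),\chi)$ by \cite[Lemma 1]{Li}. In terms of the Hecke operators $T_m$ of that space,
\[
(\mathrm{id}\otimes U_M)F_{|\HH\times\HH}=\sum_{m\geq1}(T_mU_M\varphi)(z)\,e(mz').
\]
The orthogonal complement of $g$ is spanned by the oldforms and the other newforms, so it is stable under every $T_m$. Pairing with $g$ in the variable $z$ therefore gives $\langle U_M\varphi,g\rangle\,g(z')$.

Finally, $U_M\varphi=M^{(k-1)/2}\sum_{j\bmod M}\varphi|\gamma_j$ with $\gamma_j=\smat1j0M$, and $g|\gamma_j^{-1}=g_M$ for each $j$. Thus $\langle U_M\varphi,g\rangle=M^{(k+1)/2}\langle\varphi,g_M\rangle$.
\end{proof}

\section{Automorphic forms and representations}\label{sec:af}

\subsection{The group $\GL_2$}
Let $\pi$ and $\tau$ be the unitary cuspidal representations attached to $f$ and $g$, so that $\Lambda(f\otimes\Ad(g),k)=L(\frac12,\pi\times\ad\tau)$. For $p\nmid N$, both $\pi_p$ and $\tau_p$ are unramified, and tempered by Deligne's theorem. For $p\mid N$, the representation $\pi_p$ is an unramified twist of the Steinberg representation. So is $\tau_p$ if $p\nmid M$, whereas for $p\mid M$ it is induced from one ramified and one unramified character. The local factors at $v\mid N\infty$ are as follows.
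\begin{equation}\label{table}
\begin{array}{c|c|c|c}
v&L(1,\pi_v,\ad)&L(1,\tau_v,\ad)&L(\frac12,\pi_v\times\ad\tau_v)\\[2pt]\hline
p\mid N/M&\zeta_p(2)&\zeta_p(2)&(1+\varepsilon_pp^{-1})^{-1}(1+\varepsilon_pp^{-2})^{-1}\\
p\mid M&\zeta_p(2)&\zeta_p(1)&(1+\varepsilon_pp^{-1})^{-1}\\
\infty&\pi^{-1}\Gamma_\C(2k)&\pi^{-1}\Gamma_\C(k+1)&\Gamma_\C(k)\Gamma_\C(2k)\Gamma_\C(1)
\end{array}
\end{equation}
The Rankin--Selberg method gives (see \cite[Theorem 5.15]{Hida})
\begin{equation}\label{rankin}
L(1,\pi,\ad)=2^{2k}\langle f,f\rangle\prod_{p\mid N}(1+p^{-1}),\qquad
L(1,\tau,\ad)=2^{k+1}\langle g,g\rangle\prod_{p\mid N}(1+p^{-1}).
\end{equation}

Slashing a form by a rational matrix translates its adelization by the inverse matrix at all finite places. Hence $\bg_M\in\tau$ is a pure tensor. Its component $\bg_{M,v}$ is the newvector $\bg_v$ for $v\nmid M$, and is $\tau_p(\diag(p^{-1},1))\bg_p$ for $v=p\mid M$.

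\subsection{The group $\widetilde{\SL}_2$}
Let $\omega$ be the Weil representation attached to $\psi$, acting on $\mathcal S(\A)\subset L^2(\A)$. If $\tilde t$ is a lift of $t(a)$, then locally
\[
\omega(u(b)\tilde t)\phi(y)=\gamma(\tilde t)|a|^{1/2}\psi(by^2)\phi(ay),
\]
where $\gamma$ is a genuine unitary character. The Weyl element acts by a multiple of the Fourier transform with kernel $\psi(2yy')$. For odd $p$ we view $K$ inside $\widetilde{\SL}_2(\Q_p)$ through the usual splitting, and then $K$ fixes $\one_{\Z_p}$. The theta function of $\phi$ is $\Theta_\phi(x)=\sum_{y\in\Q}\omega(x)\phi(y)$.

For a character $\mu$ of $\Q_p^\times$, let $\tilde I(\mu)$ be the space of smooth functions $\xi$ on $\widetilde{\SL}_2(\Q_p)$ satisfying $\xi(u(b)\tilde tx)=\overline{\gamma(\tilde t)}\mu(a)|a|\,\xi(x)$. We quote the following from \cite{Wald} and \cite[Lemma 8.3, Proposition 8.5, \S10]{BM}.

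\begin{theorem}[Waldspurger, Baruch--Mao]\label{BM}
Under \eqref{SF} and \eqref{H1}, the form $\bh$ is a pure tensor $\otimes_v\bh_v$ in an irreducible cuspidal representation $\tilde\pi$ belonging to the Waldspurger packet of $\pi$ with respect to $\bar\psi$. Moreover:
\begin{itemize}
\item[i)] If $p\nmid N$, then $\tilde\pi_p=\tilde I(\mu)$, where $\mu$ is unramified and $\mu(p)^{\pm1}$ are the Satake parameters of $\pi_p$.
\item[ii)] If $p\mid N/M$, then $\tilde\pi_p\subset\tilde I(\mu)$, where $\mu$ is unramified and $\mu(p)=-\varepsilon_pp^{-1/2}$. The vector $\bh_p$ spans the $K_0(p)$-fixed vectors of $\tilde\pi_p$, and its restriction to $K$ is proportional to $(p+1)\one_{K_0(p)}-1$.
\item[iii)] If $p\mid M$, then $\tilde\pi_p$ is the odd part of the Weil representation attached to $y\mapsto\bar\psi(\Delta y)$, where $\Delta\in\Z_p^\times$ and $(\frac\Delta p)=-\varepsilon_p$. The vector $\bh_p$ is proportional to an odd character of $\F_p^\times$, inflated to $\Z_p^\times$ and extended by zero.
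\end{itemize}
\end{theorem}

\subsection{The test vector}
The representation $\rho=\tilde\pi\otimes\omega$ factors through $\SL_2(\A)$. Let $\phi_j\in\mathcal S(\A)$ have finite part $\one_{j/2+\hat\Z}$ and archimedean part $e^{-2\pi y^2}$, and put
\[
\bJ=\bh_0\otimes\phi_0+\bh_1\otimes\phi_1.
\]

\begin{lemma}\label{test}
The vector $\bJ$ lies in $\rho$ and is a pure tensor $\otimes_v\bJ_v$, with
\[
\bJ_\infty=\bh_\infty\otimes e^{-2\pi y^2},\qquad \bJ_p=\bh_p\otimes\one_{\Z_p}\ \ (p\neq2),\qquad \bJ_2=\xi_0\otimes\one_{\Z_2}+\xi_1\otimes\one_{1/2+\Z_2}
\]
for some $\xi_0,\xi_1\in\tilde\pi_2$. For every prime $p$, the group $K_0(NM)$ acts on $\bJ_p$ and on $\bg_{M,p}$ through the same character, which is trivial if $p\nmid M$.
\end{lemma}

\begin{proof}
By \eqref{hj}, $h_j$ is a combination of the slashes of $h$ by $t(\frac12)$ and $u(\frac12)t(\frac12)$. At each odd $p$ these matrices lie in $K_0(NM)$, which preserves the line through $\bh_p$. This proves the first assertion.

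Consider the vectors $\sum_i\bh^{(i)}\otimes\phi^{(i)}\in\rho$ with archimedean component $\bJ_\infty$. To such a vector attach the function
\[
\sum_ih^{(i)}(z)\sum_{y\in\Q}\phi^{(i)}_{\mathrm{fin}}(y)\,e(y^2z+2yw).
\]
This map is injective, as one sees from the coefficients of $e(2yw)$, and it sends $\bJ$ to $J$. By the theta transformation formula, it turns the action of $\sigma^{-1}\in\SL_2(\Z)$ at the finite places into the Jacobi slash by $\sigma$ (cf.\ \cite[Chapter 7]{BS}). Since $J$ and $g_M$ both have character $\chi$, the group $\Gamma_0(NM)$ acts on $\bJ$ and $\bg_M$ through the same character $\chi^{-1}$. This group is dense in $\prod_pK_0(NM)$, and the second assertion follows.
\end{proof}

\section{The main result}\label{sec:main}

\subsection{Qiu's formula}
For $\mathbf v=\sum_i\bh^{(i)}\otimes\phi^{(i)}\in\rho$ and $\bg'\in\tau$, put
\[
P(\mathbf v,\bg')=\int_{[\SL_2]}\sum_i\bh^{(i)}(x)\,\Theta_{\phi^{(i)}}(x)\,\overline{\bg'(x)}\,dx.
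\]
When $\mathbf v=\otimes_v\mathbf v_v$ and $\bg'=\otimes_v\bg'_v$ are non-zero, define the local periods
\[
\alpha_v=\int_{\SL_2(\Q_v)}\Phi_{\mathbf v_v}(x)\overline{\Phi_{\bg'_v}(x)}\,dx,\qquad
\mathcal I_v=\frac{L(1,\pi_v,\ad)L(1,\tau_v,\ad)}{\zeta_v(2)\,L(\frac12,\pi_v\times\ad\tau_v)}\,\alpha_v.
\]

\begin{theorem}[Qiu {\cite[Proposition 4.1, Theorem 4.5]{Qiu}}]\label{Qiu}
If $\alpha_v\neq0$ for all $v$, then
\[
\frac{|P(\mathbf v,\bg')|^2}{\|\mathbf v\|^2\|\bg'\|^2}=\frac{\zeta_\Q(2)}2\cdot\frac{L(\frac12,\pi\times\ad\tau)}{L(1,\pi,\ad)L(1,\tau,\ad)}\prod_v\mathcal I_v.
\]
\end{theorem}

Qiu's period is the complex conjugate of $P$, and his constant is $\frac14$ because he gives $[\PGL_2]$ volume $2$. His identity is one of sesquilinear forms, so $\mathbf v_v$ may be any vector of $\tilde\pi_v\otimes\omega_v$. The hypothesis on the $\alpha_v$ ensures that non-zero local invariant forms exist. Under it, $P$ vanishes identically exactly when the central value does, so that case is included.

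\subsection{The central value formula}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mathbf v=\bJ$ and $\bg'=\bg_M$. Propositions \ref{notM}, \ref{atM} and \ref{arch} below give
\[
\mathcal I_p=1\ \ (p\nmid N),\qquad \mathcal I_p=\frac1p\ \ (p\mid N/M),\qquad \mathcal I_p=\frac2{p(p+1)}\ \ (p\mid M),\qquad \mathcal I_\infty=\frac{12}\pi.
\]
So Theorem \ref{Qiu} applies, and $\frac12\zeta_\Q(2)\prod_v\mathcal I_v=2^{\nu(M)}N^{-1}\prod_{p\mid M}(p+1)^{-1}$.

The function $\bh_0\Theta_{\phi_0}+\bh_1\Theta_{\phi_1}$ is the adelization of $\varphi$. The $\phi_j$ are orthogonal, with $\|\phi_j\|^2=\frac12$. Using \eqref{normh}, we find
\[
P(\bJ,\bg_M)=\tfrac3\pi\langle\varphi,g_M\rangle,\qquad\|\bJ\|^2=\tfrac3\pi\,2^{2k}\langle h,h\rangle,\qquad\|\bg_M\|^2=\tfrac3\pi\langle g,g\rangle.
\]
Substituting these values and \eqref{rankin} into Theorem \ref{Qiu} yields
\[
\Lambda(f\otimes\Ad(g),k)=2^{k+1-\nu(M)}N^{-1}\prod_{p\mid N}(p+1)^2\prod_{p\mid M}(p+1)\cdot\frac{\langle f,f\rangle}{\langle h,h\rangle}\,|\langle\varphi,g_M\rangle|^2.
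\]
Lemma \ref{pullback} completes the proof.
\end{proof}

\begin{rem}\label{source}
The factor $M^4$ of Remark \ref{constant} arises in \cite{PV} from the operator $V_Mg(z)=Mg(Mz)$. In their notation, the pullback of $\mathfrak R_MF$ is $M^{-1}(\mathrm{id}\otimes V_MU_M)F_{|\HH\times\HH}$, and the factor $M^{-1}$ is missing in \S2.3. Also, $V_M$ multiplies Petersson products by $M^{1-k}$, where \S6.2 has $M^{2-k}$. With these two changes, their computation gives $C(N,M)$ as well.
\end{rem}

\section{Computation of local periods at primes $p\nmid M$}\label{sec:notM}

Fix $p\nmid M$, possibly $p=2$. Let $N_p\in\{1,p\}$ be the $p$-part of $N$, and put $G=\SL_2(\Q_p)$ and $K_0=K_0(N_p)$. Let $\mu$ be as in Theorem \ref{BM}, and put $\beta=\mu(p)$.

Twisting $\tau_p$ changes neither its restriction to $G$ nor $\ad\tau_p$. So we may assume that $\tau_p$ is unramified with Satake parameters $\delta^{\pm1}$ if $p\nmid N$, and is the Steinberg representation if $p\mid N$. In the Kirillov model, its newvector $W$ is real and supported on $\Z_p$. On $p^n\Z_p^\times$ it takes the value $\lambda(p^n)p^{-n/2}$, where
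\[
\lambda(p^n)=\sum_{i=0}^n\delta^{n-2i}\quad(p\nmid N),\qquad\lambda(p^n)=p^{-n/2}\quad(p\mid N).
\]
Put $D(X)=\sum_{n\geq0}\lambda(p^{2n})X^n$.

\begin{lemma}\label{unfold}
We have $\displaystyle\alpha_p=\frac{D(\beta p^{-1/2})\,D(\beta^{-1}p^{-1/2})}{N_p\,\|W\|^2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the vector $\bJ_p$.} Identify $\xi\otimes\phi\in\tilde I(\mu)\otimes\omega_p$ with the function $(x;y)\mapsto\xi(\tilde x)\,\omega(\tilde x)\phi(y)$ on $G\times\Q_p$, where $\tilde x$ is either lift of $x$. Then $G$ acts by right translation, and the function $V$ corresponding to $\bJ_p$ satisfies
\begin{equation}\label{rule}
V(u(b)t(a)x;y)=\mu(a)|a|^{3/2}\psi(by^2)\,V(x;ay).
\end{equation}
We claim that, after rescaling,
\begin{equation}\label{VK}
V(\kappa;y)=\eta(\kappa)\one_{\Z_p}(y)\quad(\kappa\in K),\qquad\text{where}\quad
\eta=\begin{cases}1&\text{if }p\nmid N,\\(1+p^{-1})\one_{K_0}-p^{-1}&\text{if }p\mid N.\end{cases}
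\end{equation}
For $p\mid N$ this is Theorem \ref{BM}\,ii). For $p\nmid N$, Lemma \ref{test} shows that $V$ is right $K$-invariant, so $V(1;\cdot)\neq0$ by \eqref{rule}. If $p$ is odd, $V(1;\cdot)$ is visibly a multiple of $\one_{\Z_p}$. If $p=2$, it is a combination of $\one_{\Z_2}$ and $\one_{1/2+\Z_2}$. Invariance under $u(1)$ gives $\psi(y^2)V(1;y)=V(1;y)$, which excludes the second function. This proves \eqref{VK}.

Now put $\ell(x)=\int_{\Z_p}V(x;y)\,dy$. Then
\begin{equation}\label{coef}
\Phi_{\bJ_p}(x)=\frac1{\operatorname{vol}K_0}\int_{K_0}\ell(\kappa x)\,d\kappa.
\end{equation}
For $p\nmid N$ this follows from \eqref{VK}: as $\mu$ is unitary, the inner product is that of $L^2(K\times\Q_p)$. For $p\mid N$ we have $\bh_p(1)=1$ and $\ell(\kappa x)=\bh_p(\kappa\tilde x)\Phi_{\one_{\Z_p}}(\tilde x)$. The average of $\bh_p(\kappa\tilde x)$ over $K_0$ is the value at $1$ of the orthogonal projection of $\tilde\pi_p(\tilde x)\bh_p$ to the $K_0$-fixed vectors. These form the line $\C\bh_p$, so the average equals $\Phi_{\bh_p}(\tilde x)$, as required.

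\emph{Step 2: unfolding.} Since $\Phi_W$ is left $K_0$-invariant, \eqref{coef} gives $\alpha_p=\int_G\ell(x)\overline{\Phi_W(x)}\,dx$, provided this converges absolutely. To see that it does, consider $Kt(p^n)K$, which has volume $O(p^{2n})$. The function $\ell$ is a sum of at most two products of a vector of $\tilde I(\mu)$ and a matrix coefficient of $\omega_p$. The usual estimates on this double coset are:
\begin{itemize}
\item coefficients of $\omega_p$ are $O(p^{-n/2})$;
\item the mean absolute value of a vector of $\tilde I(\mu)$ is $O((n+1)p^{-n}|\beta|^{-n})$, by comparison with the spherical function of $|\mu|$;
\item $\Phi_W$ is $O((n+1)p^{-n})$ if $p\nmid N$, and $O(p^{-2n})$ if $p\mid N$.
\end{itemize}
In both cases the double coset contributes $O((n+1)^2p^{-n/2})$, which is summable.

Write $x=u(b)t(a)\kappa$, so that $dx=|a|^{-2}db\,d^\times a\,d\kappa$. By \eqref{rule} and \eqref{VK},
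\[
\ell(x)=\eta(\kappa)\mu(a)|a|^{3/2}\mathcal G_a(b),\qquad\mathcal G_a(b)=\int_{\Z_p\cap a^{-1}\Z_p}\psi(by^2)\,dy.
\]
Moreover $\int_K\eta(\kappa)\tau_p(\kappa)W\,d\kappa=N_p^{-1}W$. This is clear for $p\nmid N$. For $p\mid N$ it holds because $\operatorname{vol}K_0=(p+1)^{-1}$ and the Steinberg representation has no $K$-fixed vector. Therefore
\begin{equation}\label{borel}
N_p\|W\|^2\alpha_p=\int_{\Q_p^\times}\mu(a)|a|^{-1/2}\int_{\Q_p}\mathcal G_a(b)\,\overline{\langle\tau_p(u(b)t(a))W,W\rangle}\,db\,d^\times a.
\end{equation}

\emph{Step 3: Fourier inversion.} Put $R(y)=\zeta_p(1)|y|^{-1}W(a^2y)W(y)$. In the Kirillov model, the conjugated matrix coefficient in \eqref{borel} is $\hat R(b)=\int R(y)\psi(-by)\,dy$. We claim that
\[
\int_{\Q_p}\mathcal G_a(b)\hat R(b)\,db=\int_{\Z_p\cap a^{-1}\Z_p}R(y^2)\,dy.
\]
With $\one_{p^n\Z_p}$ in place of $R$, this is Fourier inversion. For fixed $a$, the function $R$ is a series $\sum_{n\geq0}c_n\one_{p^n\Z_p}$ with $c_n=O((n+1)^2)$, and $\mathcal G_a(b)=O(|b|^{-1/2})$. On either side, the $n$-th term thus has absolute integral $O(|c_n|p^{-n/2})$. We may sum over $n$, and the claim follows.

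As $R(y^2)$ vanishes unless $y,ay\in\Z_p$, the right side of \eqref{borel} becomes
\[
\iint\mu(a)|a|^{-1/2}|y|^{-1}W(a^2y^2)W(y^2)\,d^\times y\,d^\times a.
\]
The substitution $y'=ay$ separates the variables and gives
\[
\int\mu(y')|y'|^{-1/2}W(y'^2)\,d^\times y'\cdot\int\mu(y)^{-1}|y|^{-1/2}W(y^2)\,d^\times y=D(\beta p^{-1/2})D(\beta^{-1}p^{-1/2}).
\]
Both series converge absolutely, which justifies this last step.
\end{proof}

\begin{proposition}\label{notM}
If $p\nmid M$, then $\mathcal I_p=N_p^{-1}$.
\end{proposition}

\begin{proof}
Note that $\|W\|^2=\sum_n\lambda(p^n)^2p^{-n}$. If $p\nmid N$, then
\[
D(X)=\frac{1-X^2}{(1-\delta^2X)(1-X)(1-\delta^{-2}X)},\qquad\|W\|^2=\frac{\zeta_p(1)L(1,\tau_p,\ad)}{\zeta_p(2)}.
\]
So the numerator in Lemma \ref{unfold} is $\zeta_p(1)L(\frac12,\pi_p\times\ad\tau_p)/L(1,\pi_p,\ad)$, and $\mathcal I_p=1$.

If $p\mid N$, then $D(X)=(1-X/p)^{-1}$, $\|W\|^2=\zeta_p(2)$ and $\beta=-\varepsilon_pp^{-1/2}$. By \eqref{table} the numerator is $L(\frac12,\pi_p\times\ad\tau_p)$, and $\mathcal I_p=p^{-1}$.
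\end{proof}

\section{Computation of local periods at primes $p\mid M$}\label{sec:M}

Fix $p\mid M$. By \eqref{H2} we may take $\Delta=1$ in Theorem \ref{BM}\,iii). Put $\varpi=\diag(p^{-1},1)$, so that $\bg_{M,p}=\tau_p(\varpi)\bg_p$.

\begin{lemma}\label{support}
The product $\Phi_{\bJ_p}\overline{\Phi_{\bg_{M,p}}}$ vanishes outside $\varpi K_0(p)\varpi^{-1}$.
\end{lemma}

\begin{proof}
The group $K'=\varpi K\varpi^{-1}$ is generated by $u(p^{-1}\Z_p)$ and the transpose of $u(p\Z_p)$. Let $E\subset\tilde\pi_p$ be the space of odd functions supported on $\Z_p$ and periodic modulo $p\Z_p$. It contains $\bh_p$, and it is stable under the inverse image of $K'$. Indeed, the first generators multiply a function on $\Z_p/p\Z_p$ by $\bar\psi(by^2)$ with $b\in p^{-1}\Z_p$. The second multiply its Fourier transform, a function on $p^{-1}\Z_p/\Z_p$, by $\psi(by^2)$ with $b\in p\Z_p$. Both multipliers have the required periodicity.

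An odd function on $\F_p$ vanishes at $0$, so every element of $E$ is supported on $\Z_p^\times$. Hence $t(p^n)E$ is orthogonal to $E$ for $n>0$. By the Cartan decomposition $\SL_2(\Q_p)=\bigsqcup_{n\geq0}K't(p^n)K'$, the coefficient $\Phi_{\bh_p}$, and with it $\Phi_{\bJ_p}$, vanishes outside $K'$.

For $\kappa\in K$ we have $\Phi_{\bg_{M,p}}(\varpi\kappa\varpi^{-1})=\Phi_{\bg_p}(\kappa)$. Let $s=\smat01{-1}0$. The group $\diag(\Z_p^\times,1)$ fixes $\bg_p$, and acts on $\tau_p(s)\bg_p$ through the central character, which is ramified. These two vectors are therefore orthogonal. Thus $\Phi_{\bg_p}$ vanishes on $K_0(p)sK_0(p)$, which is the complement of $K_0(p)$ in $K$.
\end{proof}

\begin{proposition}\label{atM}
If $p\mid M$, then $\mathcal I_p=\dfrac2{p(p+1)}$.
\end{proposition}

\begin{proof}
The group $\varpi K_0(p)\varpi^{-1}$ is the disjoint union of the cosets $u(j/p)K_0(p^2)$, $j\in\F_p$, each of volume $1/(p(p+1))$. By Lemma \ref{test}, the integrand of $\alpha_p$ is constant on each coset. Also, $u(j/p)$ fixes $\bg_{M,p}$. Since $\bJ_p=\bh_p\otimes\one_{\Z_p}$ and $|\bh_p|$ is constant on its support $\Z_p^\times$, we obtain
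\[
p(p+1)\alpha_p=\sum_{j\in\F_p}\Phi_{\bJ_p}(u(j/p))=\sum_{j\in\F_p}\frac1{p(p-1)}\sum_{y\in\F_p^\times}\sum_{y'\in\F_p}\psi\Big(\frac{j(y'^2-y^2)}p\Big)
=\frac{\#\{(y,y'):y'^2=y^2\neq0\}}{p-1}=2.
\]
Finally, $\mathcal I_p=\alpha_p$ by \eqref{table} and \eqref{H2}.
\end{proof}

\begin{rem}
The count shows why \eqref{H2} is needed. If $\varepsilon_p=+1$, the equation becomes $y'^2=\Delta y^2\neq0$ with $\Delta$ a non-residue, and so $\alpha_p=0$.
\end{rem}

\section{Computation at the archimedean place}\label{sec:inf}

\begin{proposition}\label{arch}
We have $\mathcal I_\infty=12/\pi$.
\end{proposition}

\begin{proof}
The vector $\bJ_\infty$ is a product of lowest weight vectors of weights $k+\frac12$ and $\frac12$. It is thus a lowest weight vector of weight $k+1$, as is $\bg_\infty$, and so $\Phi_{\bJ_\infty}=\Phi_{\bg_\infty}$. This coefficient has absolute value $\cosh(r/2)^{-k-1}$ at $x$, where $r$ is the hyperbolic distance from $i$ to $x\cdot i$. Hence
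\[
\alpha_\infty=\frac6\pi\cdot2\pi\int_0^\infty\cosh(r/2)^{-2k-2}\sinh r\,dr=\frac{24}k.
\]
By \eqref{table},
\[
\frac{\mathcal I_\infty}{\alpha_\infty}=\frac{\Gamma_\C(k+1)}{\pi\,\Gamma_\C(k)\Gamma_\C(1)}=\frac k{2\pi}.\qedhere
\]
\end{proof}

\end{document}
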